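\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\usepackage{natbib}
\usepackage{url}

\title{The existence of polyhedral invariants is undecidable in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\qstart}{q_{\text{start}}}
\newcommand{\qbad}{q_{\text{bad}}}
\DeclareMathOperator{\conv}{conv}


\begin{document}
\maketitle

\begin{abstract}
  Two variables, over $\bbZ$ or $\bbQ$, suffice to make it undecidable whether a linear program can be proved safe by polyhedral inductive invariants, and this number is optimal.
  With a single control location, three variables suffice over $\bbZ$ and two over $\bbQ$.
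  The reductions are from Hilbert's tenth problem.
\end{abstract}

\section{Introduction}
Abstract interpretation~\citep{CC77} proves programs safe by attaching to each control location a set of values drawn from an \emph{abstract domain}.
These sets form an \emph{inductive invariant} if they contain the initial state and no transition leads out of them.
The invariant is \emph{suitable} if the set attached to a designated bad location is empty.

For some domains, one can decide whether a suitable invariant exists.
If the program is linear and the domain consists of intervals, or of polyhedra whose face directions are fixed beforehand, the question is a sentence of linear integer or rational arithmetic.
Over the reals, it is even enough to fix the number of faces~\citep{Mon19}.
Neither argument covers general convex polyhedra~\citep{CH78}, except for programs with one variable, where polyhedra are intervals.

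\citet{Mon19} raised the question for convex polyhedra and proved undecidability in the presence of a quadratic guard.
\citet{FLOOPW25} obtained undecidability without any guards, but for the larger domain of semilinear sets.
Recently, \citet{Mon26} settled the case of convex polyhedra and linear programs, over $\bbZ$ and over $\bbQ$.
His programs simulate $2$-counter machines; they are deterministic, have closed guards, and use $6$ numerical variables, or $7$ if there is to be only one control location besides the bad one.
He left dimensions $2$ to $5$ open.

In this paper, we settle all these dimensions: under the same restrictions, the problem is undecidable with $2$ variables (Theorem~\ref{thm:plane}).
For a single control location, we go from $7$ variables to $3$, and over $\bbQ$ to $2$ if either strict guards or nondeterminism are allowed (Theorem~\ref{thm:single}).
Our programs simulate nothing: their execution stops after one step.
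Instead, the convexity of the invariant forces nonlinear inequalities between the coordinates of its vertices, and these inequalities encode a Diophantine equation.

Apart from elementary facts on polyhedra~\citep{Sch98}, we rely only on the theorem of Davis, Putnam, Robinson and Matiyasevich~\citep{Mat93}: the set of polynomials $F \in \bbZ[X_1,\dots,X_m]$, $m \geq 1$, that have a zero in $\bbN^m$ is complete for recursively enumerable sets, hence undecidable.

\section{Reduction from Diophantine equations}\label{sec:dioph}
Inductive invariants are closed under intersection, and their bounds obey \emph{monotone} systems of inequalities, a point of view familiar from policy iteration~\citep{GS07}.
We therefore start by restating Hilbert's tenth problem with nondecreasing operations only.
For $u,v \geq 0$, let
\[
  D(u,v)=\frac{uv}{u+1}, \qquad H(u,v)=\frac{uv}{u+v} \quad\text{(with $H(0,0)=0$)}.
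\]
Both functions are nondecreasing in each argument.
A \emph{term} is built from one variable $n$ and positive integer constants by the four operations
\[
  a+b, \qquad ab, \qquad \lfloor \sqrt a \rfloor, \qquad
  \delta(a,b)=\lfloor D(a,b) \rfloor = b-\left\lceil \frac{b}{a+1} \right\rceil ,
\]
all of which are nondecreasing on $\bbN$.

The next lemma packs all the unknowns of an equation into the single variable $n$, in the spirit of \citet{Ric68}.
It unpacks them using the distance to a square, a classical device~\citep{Rob47}.
The difficulty is that subtraction is not available.

\begin{lemma}\label{lem:terms}
  From $F \in \bbZ[X_1,\dots,X_m]$ one can compute an integer $N \geq 4$ and terms $T^+$, $T^-$, all of whose subterms are positive for $n>N$, such that the following are equivalent:
  \begin{itemize}
  \item $F$ has a zero in $\bbN^m$;
  \item $T^+(n) \leq n$ for some integer $n>N$;
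  \item $T^-(n) \geq n$ for some integer $n>N$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $N=4^{2^m}$. All functions below are integer-valued functions of the integer $n>N$. Define
  \[
    n_0=n, \qquad n_i=\lceil \sqrt{n_{i-1}}\, \rceil, \qquad \xi_i=n_i^2-n_{i-1} \qquad (1 \leq i \leq m).
  \]
  Then $n_i>4$ and $\xi_i \geq 0$.
  Every tuple of $\bbN^m$ occurs as $(\xi_1,\dots,\xi_m)$.
  Indeed, given the tuple, choose $n_m>N+\max_i \xi_i$ and set $n_{i-1}=n_i^2-\xi_i$ for $i=m,\dots,1$.
  Inductively $n_i \geq n_m>\xi_i$, so $n_{i-1}>n_i^2-n_i$ exceeds both $n_i$ and $(n_i-1)^2$.
  Thus $n_i=\lceil \sqrt{n_{i-1}}\, \rceil$ and $n_0>N$.
  Consequently, $F$ has a zero in $\bbN^m$ if and only if the function $E=F(\xi_1,\dots,\xi_m)^2$ has a zero.

  Call a function \emph{expressible} if it is given by a term all of whose subterms are positive for $n>N$.
  Sums and products of expressible functions are expressible.
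  If $f$ is expressible and $f \geq 2$, then so are $f-1=\delta(f,f)$ and $\lceil \sqrt f\, \rceil=\lfloor \sqrt{f-1} \rfloor+1$.
  If $f$ is expressible and takes even values, then so is $f/2=\delta(1,f)$.
  In particular, $n-1$, $n-2$ and the $n_i$ are expressible.

  Call $f$ \emph{balanced} if, for some $k \geq 1$, both $n^k+f$ and $n^k-f$ are expressible.
  Adding $n^k(n-1)$ shows that $k$ can then be replaced by $k+1$, hence by any larger exponent.
  The constant $1$ is balanced, and so is $n$, because $n^2 \pm n=n(n \pm 1)$.
  If $f$ and $g$ are balanced with exponent $k$, then so is $-f$, and
  \begin{align*}
    n^{k+1} \pm (f+g) &= (n^k \pm f)+(n^k \pm g)+n^k(n-2),\\
    2\,(n^{2k} \pm fg) &= (n^k+f)(n^k \pm g)+(n^k-f)(n^k \mp g).
  \end{align*}
  The balanced functions therefore form a ring.

  We show by induction that each $n_i$ is balanced.
  Assume that $a=n_{i-1}$ is, and let $z=a^2/(\lfloor \sqrt{a^3} \rfloor+1)$.
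  Since $a \geq 4$, we have $\sqrt a-\sqrt{a-1} \geq 1/(2\sqrt a) \geq 1/a$, hence
  \[
    n_i \geq \sqrt a > z \geq \frac{a^2}{a^{3/2}+1} > \sqrt a-\frac1a \geq \sqrt{a-1} \geq n_i-1 .
  \]
  So $\lceil z \rceil=n_i$, and the positive function $a^2-n_i=\delta(\lfloor \sqrt{a^3} \rfloor,a^2)$ is expressible.
  Now $a^2$ is balanced, say with exponent $k$.
  Then $n^k-n_i=(n^k-a^2)+(a^2-n_i)$ is expressible, and so is $n^k+n_i$.

  It follows that $E$ and $E-1$ are balanced, with a common exponent that we may take of the form $k=2^j$.
  Let $R(a)=\lfloor a^{1/k} \rfloor$, which is the $j$-th iterate of $a \mapsto \lfloor \sqrt a \rfloor$.
  Take for $T^+$ and $T^-$ the terms that the above constructions effectively provide for
  \[
    R(n^k+E-1)+1 \qquad\text{and}\qquad R(n^k-E).
  \]
  If $E(n)=0$, both are equal to $n$. If $E(n) \geq 1$, then $T^-(n)<n<T^+(n)$.
\end{proof}

Let $\bbS$ be $\bbZ$ or $\bbQ$.
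For $z \in \bbQ$, let $[z]=\lfloor z \rfloor$ if $\bbS=\bbZ$ and $[z]=z$ if $\bbS=\bbQ$, and let $\|z\|$ be the distance from $z$ to the nearest integer.
A \emph{system} over $\bbS$ consists of finitely many unknowns, called \emph{registers}, which range over the nonnegative elements of $\bbS$, and finitely many constraints of the forms
\begin{align}
  w &\geq u+v+\kappa, \tag{Sum}\\
  w &\geq [D(u,v)], \tag{Div}\\
  w &\geq [H(u,v)], \tag{Har}\\
  w &\geq u^2+\|u\|^2. \tag{Par}
\end{align}
Here $u,v,w$ are registers, not necessarily distinct, and $\kappa \in \bbS$ is a constant of either sign.
We write $w \geq u+\kappa$ and $w \geq \kappa$ for (Sum) constraints whose missing operands are fresh registers.
The form (Par) is allowed only if $\bbS=\bbQ$ and the system also contains $u \geq 1$.

We also nest expressions: for instance, $w \geq [D(u,w+v)]$ abbreviates $z \geq w+v$ and $w \geq [D(u,z)]$, with $z$ fresh.
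The subexpressions that we name in this way are always nonnegative.
By monotonicity, the expanded constraints imply the abbreviated one.
Conversely, if the abbreviated constraint holds, we satisfy the expanded ones by giving each fresh register the value of its subexpression, or $0$ for a missing operand.

Products and square roots come from the identities
\begin{equation}\label{eq:identities}
  w-D(u,w+v)=\frac{w-uv}{u+1}, \qquad
  w-H(w+1,w+u)=\frac{w^2-u}{2w+u+1}.
\end{equation}
Over $\bbQ$, we may thus use $w \geq uv$ as an abbreviation for $w \geq D(u,w+v)$, and $w^2 \geq u$ as one for $w \geq H(w+1,w+u)$.

\begin{lemma}\label{lem:system}
  From $F$ one can compute a system over $\bbS$ that has a solution if and only if $F$ has a zero in $\bbN^m$.
\end{lemma}

\begin{proof}
  A register $u$ can be constrained to be a positive integer.
  Over $\bbZ$, use $u \geq 1$.
  Over $\bbQ$, add $z \geq u^2+\|u\|^2$ and $u^2 \geq z$, with $z$ fresh.

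  Next, for positive integers $a,b,c$, we express that $c$ is at least the result of each of the four operations.
  Over $\bbZ$, $c \geq a+b$ and $c \geq \delta(a,b)$ are constraints, and \eqref{eq:identities} with $w=c+1$ gives
  \begin{alignat*}{2}
    c \geq ab &\iff c+1>ab &&\iff c \geq \lfloor D(a,c+b+1) \rfloor,\\
    c \geq \lfloor \sqrt a \rfloor &\iff (c+1)^2>a &&\iff c \geq \lfloor H(c+2,c+a+1) \rfloor.
  \end{alignat*}
  Over $\bbQ$, we already have $c \geq a+b$ and $c \geq ab$, and since $a,b,c$ are integers,
  \begin{align*}
    c \geq \lfloor \sqrt a \rfloor &\iff \exists z \geq 0\ \ (z^2 \geq a+1 \ \land\ c \geq z-1),\\
    c \geq \delta(a,b) &\iff ab \leq (a+1)c+a \iff c \geq D(a,b-1).
  \end{align*}

  Take a register $r_t$, constrained to be a positive integer, for each subterm $t$ of $T^+$.
  If $t$ is a constant, require $r_t \geq t$.
  If $t$ applies an operation to subterms, require $r_t$ to be at least the result of that operation on their registers.
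  Finally, require $r_n \geq N+1$ and $r_n \geq r_{T^+}$.
  In any solution, $r_t \geq t(r_n)$ by induction on $t$, so $r_n>N$ and $T^+(r_n) \leq r_n$.
  Conversely, if $n>N$ and $T^+(n) \leq n$, then $r_t=t(n)$ extends to a solution.
  We conclude by Lemma~\ref{lem:terms}.
\end{proof}

\section{Reduction from monotone systems}\label{sec:program}
A \emph{linear program} over $\bbS$ with $d$ variables has a finite set $Q$ of control locations, a further location $\qbad$, an initial state in $Q \times \bbS^d$, and finitely many transitions.
A transition has a source, a target, a guard, which is a conjunction of linear equalities and inequalities, and an affine update with coefficients in $\bbS$.
The program is \emph{deterministic} if transitions with the same source have disjoint guards.
A guard is \emph{closed} if it has no strict inequality.
A \emph{polyhedron} is a subset of $\bbQ^d$ defined by finitely many nonstrict linear inequalities with rational coefficients.
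A family of polyhedra $(I_q)_{q \in Q}$ is a \emph{suitable invariant} if the sets $I_q \cap \bbS^d$, together with the empty set at $\qbad$, form an inductive invariant.

To a system we associate a program with two variables $x,y$.
Every guard implicitly includes $x \geq 0$ and $y \geq 0$.
Some states are declared to be \emph{seeds}; they will belong to every polyhedral inductive invariant.
There are three kinds of locations.
\begin{itemize}
\item A \emph{register} $w$ with $\ell$ occurrences as an operand gets locations $w_0,\dots,w_\ell$, each with the seeds $(0,0)$ and $(0,2)$.
  A transition with guard $y=0$ and identity update leads from $w_{i-1}$ to $w_i$, and one with guard $(x,y)=(1,2)$ leads from $w_0$ to $\qbad$.

  To \emph{write} a value $z$ to $w$ is to go to the point $(2z,0)$ at $w_0$.
  To \emph{read} $w$ is to leave some $w_i$, $i \geq 1$, under the guard $y=1$; the value read is $x$.
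  Each occurrence of $w$ as an operand uses its own $w_i$.

\item A \emph{constraint} gets one location $g$, with the seed $(0,0)$.
  For each operand, a transition reads it and goes to a point at $g$.
  An \emph{exit} transition leaves $g$ and writes to $w$. These transitions are as follows.
  \[
    \begin{array}{l|c|c|c|c}
      & \text{reading } u & \text{reading } v & \text{exit guard} & \text{value written}\\ \hline
      \text{(Sum)} & (2x,0) & (2x,2) & y=1 \land x+\kappa \geq 0 & x+\kappa\\
      \text{(Div)} & (x+1,0) & (0,x) & x=1 & y\\
      \text{(Har)} & (x,0) & (0,x) & x=y & x\\
      \text{(Par)} & (x,0) & & x=1/2 & y+1/2
    \end{array}
  \]
  A (Par) location also has a loop with guard $x \geq 1$ and update $(x,y) \mapsto (x-1,y+2x-1)$.

\item The \emph{start} location $\qstart$ carries the initial state, at $(0,0)$.
  Number the seeds from $1$ to $s$.
  A loop with guard $(x,y)=(0,0)$ leads to $(s+1,0)$.
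  For $1 \leq j \leq s$, a transition with guard $(x,y)=(j,0)$ leads to the $j$-th seed.
\end{itemize}
This program is deterministic and its guards are closed.
The loop of (Par) is a variant of the rewinding transition of \citet{Mon26}.
We put it to a different use: the gap between a parabola and an inscribed polygon tells whether $u$ is an integer.

Given values for the registers, define the polygons
\begin{align*}
  J_{\qstart} &= \conv\{(0,0),(s+1,0)\},\\
  J_{w_i} &= \conv\{(0,0),(2w,0),(0,2)\},\\
  J_g &= \conv\{(0,0),(2u,0),(2v,2),(0,2)\} && \text{for (Sum)},\\
  J_g &= \conv\{(0,0),(u+1,0),(0,v)\} && \text{for (Div)},\\
  J_g &= \conv\{(0,0),(u,0),(0,v)\} && \text{for (Har)},\\
  J_g &= \{(x,y) \mid 0 \leq x \leq u,\ 0 \leq y \leq h(x)\} && \text{for (Par), if $u \geq 1$}.
\end{align*}
In the last line, $h$ is the concave piecewise affine function that interpolates $u^2-x^2$ at the points of $u+\bbZ$.
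Explicitly, $h(x)=u^2-x^2-t(1-t)$, where $t$ is the fractional part of $x-u$.
For $x=1/2$ we have $t(1-t)=1/4-\|u\|^2$. Hence
\begin{equation}\label{eq:h}
  \begin{gathered}
    h(0)>0, \qquad h(u)=0, \qquad h(x-1)=h(x)+2x-1,\\
    h(1/2)+1/2=u^2+\|u\|^2 .
  \end{gathered}
\end{equation}
Note the following two properties.
\begin{itemize}
\item[(a)] The values read from points of $J_{w_i} \cap \bbS^2$ are the elements of $\bbS$ between $0$ and~$w$.
\item[(b)] The values written from points of $J_g \cap \bbS^2$ are nonnegative, and the largest one is the right-hand side of the constraint. If that side is negative, which can happen for (Sum), nothing is written.
\end{itemize}
Indeed, the line $y=1$ meets $J_{w_i}$ in the segment from $(0,1)$ to $(w,1)$.
The line supporting the exit guard meets $J_g$ in the segment from $(0,1)$ to $(u+v,1)$ for (Sum), from $(1,0)$ to $(1,D(u,v))$ for (Div), from $(0,0)$ to $(H(u,v),H(u,v))$ for (Har), and from $(1/2,0)$ to $(1/2,h(1/2))$ for (Par).

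\begin{lemma}\label{lem:solution_implies_invariant}
  If the values of the registers satisfy the system, then the bounded polygons $J_q$ form a suitable invariant.
\end{lemma}

\begin{proof}
  The polygons contain the initial state, the point $(s+1,0)$ at $\qstart$ and all the seeds, which takes care of the transitions leaving $\qstart$.
  The locations of a register all carry the same polygon, and it does not contain $(1,2)$.

  By (a), reading an operand leads to a point on a side of $J_g$.
  By (b), and since the constraint is satisfied, any value $z$ written to $w$ satisfies $0 \leq z \leq w$, so $(2z,0) \in J_{w_0}$.
  Finally, let $(x,y) \in J_g$ with $x \geq 1$ at a (Par) location.
  By \eqref{eq:h}, $0 \leq y+2x-1 \leq h(x-1)$, so the loop stays in $J_g$.
\end{proof}

\begin{lemma}\label{lem:invariant_implies_solution}
  If the program has a suitable invariant, bounded or not, then the system has a solution.
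\end{lemma}

\begin{proof}
  Let $(I_q)$ be a suitable invariant.
  The polyhedron $I_{\qstart}$ contains $(0,0)$ and $(s+1,0)$, hence all the $(j,0)$ in between.
  The invariant therefore contains all the seeds.

  Let $w$ be a register.
  Suppose that $I_{w_0}$ contains $(2z,0)$ for arbitrarily large $z$.
  Then $(1,0)$ is in its recession cone.
  Adding this vector to the seed $(0,2)$ gives $(1,2) \in I_{w_0}$, which enables the transition to $\qbad$, a contradiction.
  As $I_{w_0}$ is a rational polyhedron containing $(0,0)$, there is thus a largest $z \in \bbS$ with $(2z,0) \in I_{w_0}$, and $z \geq 0$.
  We take it as the value of $w$.
  By this choice, \emph{every value written to $w$ from a state of the invariant is at most $w$}.

  The point $(2w,0)$ is passed on to every $w_i$, so $J_{w_i} \subseteq I_{w_i}$.
  By (a), the value $w$ can be read at each $w_i$, $i \geq 1$.
  For a constraint of the form (Sum), (Div) or (Har), every vertex of $J_g$ is a seed, or results from reading $0$ or the value of an operand.
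  Hence $J_g \subseteq I_g$, and by (b) the constraint is satisfied.

  Consider now a (Par) constraint. We have just shown that $u \geq 1$.
  The polyhedron $I_g$ contains $(u,0)$, and therefore, by the loop and \eqref{eq:h}, the points $(u-k,h(u-k))$ for $k=0,\dots,\lfloor u \rfloor$.
  The point $(1,h(1))$ lies between the last two of them, so it belongs to $I_g$, and so does its image $(0,h(0))$ under the loop.
  With the seed $(0,0)$, we have found all the vertices of $J_g$ in $I_g$, and (b) applies again.
\end{proof}

\begin{theorem}\label{thm:plane}
  Over $\bbZ$ as well as over $\bbQ$, it is undecidable whether a deterministic linear program with closed guards and $2$ variables has a suitable polyhedral invariant.
  This remains true if the invariant is required to be bounded.
\end{theorem}

\begin{proof}
  By Lemmas \ref{lem:system}, \ref{lem:solution_implies_invariant} and \ref{lem:invariant_implies_solution}, we can compute from $F$ such a program that has a bounded suitable invariant if $F$ has a zero in $\bbN^m$, and no suitable invariant otherwise.
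\end{proof}

Adding variables that are always set to $0$ extends the result to every dimension $d \geq 2$.

\begin{remark}
  Over $\bbZ$, the problem remains undecidable if each polygon must be defined by at most four inequalities.
  Over the reals, in contrast, any such bound makes it decidable~\citep{Mon19}.
\end{remark}

\begin{proof}
  Systems over $\bbZ$ have no (Par) constraints, so each $J_q$ has at most four vertices.
\end{proof}

\section{Reduction to a single control location}
As in \citet{Mon19}, where locations become the vertices of a simplex, we place the locations on parts of one polyhedron where they do not interfere.
With three variables, the program of Section~\ref{sec:program} can be used as it is.
With two, we need all the polygons to fit in a box known in advance.
We achieve this over $\bbQ$ by storing the reciprocals of the integers.

A \emph{capped system} is a system over $\bbQ$ made of (Sum), (Div) and (Har) constraints and of constraints of two new forms:
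\begin{gather}
  w<\kappa, \tag{Cap}\\
  w \in \{1,\ 1/2,\ 1/3,\ \dots\}. \tag{Rec}
\end{gather}
Every register must have exactly one (Cap) constraint, with $0<\kappa \leq 3$, and with $\kappa \leq 2$ if the register is subject to (Rec).

\begin{lemma}\label{lem:capped}
  From $F$ one can compute a capped system that has a solution if and only if $F$ has a zero in $\bbN^m$.
\end{lemma}

\begin{proof}
  Let $a,b,c$ be positive integers, and $u=1/a$, $v=1/b$, $w=1/c$. Then
  \begin{align*}
    c \leq a+b &\iff w \geq H(u,v), & c \leq \lfloor \sqrt a \rfloor &\iff w^2 \geq u,\\
    c \leq ab &\iff w \geq uv, & c \leq \delta(a,b) &\iff w \geq v+uv.
  \end{align*}
  By \eqref{eq:identities}, the conditions on $u,v,w$ expand into (Sum), (Div) and (Har) constraints.
  As $u,v,w \leq 1$, the fresh registers stand for quantities at most $2$, and we cap them at $3$.

  Take a register $r_t$, subject to (Rec), for each subterm $t$ of $T^-$.
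  Cap $r_n$ at $1/N$ and the other $r_t$ at $2$.
  If $t$ is a constant, require $r_t \geq 1/t$.
  If $t$ applies an operation to subterms, require $1/r_t$ to be at most the result of that operation on the reciprocals of their registers.
  Finally, require $r_n \geq r_{T^-}$.
  In any solution, $n=1/r_n$ is an integer greater than $N$, and $1/r_t \leq t(n)$ by induction on $t$, so $n \leq T^-(n)$.
  Conversely, if $n>N$ and $T^-(n) \geq n$, then $r_t=1/t(n)$ extends to a solution.
  We conclude by Lemma~\ref{lem:terms}.
\end{proof}

We extend the construction of Section~\ref{sec:program} to capped systems.
A (Cap) constraint becomes a transition from $w_0$ to $\qbad$ with guard $(x,y)=(\kappa,1)$.
Let
\[
  M(x,y)=(2x,\,2x+2y), \qquad\text{so that}\qquad M^{-1}(x,y)=\left(\frac x2,\frac{y-x}{2}\right).
\]
A (Rec) constraint counts as one occurrence of $w$ as an operand, and gets three locations $\alpha,\beta,\gamma$, each with the seed $(0,0)$.
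\begin{itemize}
\item Reading $w$ leads to $(x,1+x/2)$ at $\alpha$.
  At $\alpha$, a loop with guard $0<x \leq y$ applies $M^{-1}$, and a transition with guard $y=0$ leads to $(9x/8,0)$ at $\beta$.
\item At $\beta$, a loop with guard $y \leq 1/2$ applies $M$, and a transition with guard $y=1+x/2$ writes $x$ to $w$.
\item At $\gamma$ there is a second seed, $(1,0)$.
  A loop with guard $y<1$ applies $(x,y) \mapsto (x/2,(y+3)/4)$, and a transition with guard $y=1$ writes $x$ to $w$.
\end{itemize}
Finally, we intersect every guard with the box $B=[0,L]^2$, where $L=\max(6,s+1)$ and $s$ is the number of seeds.
The program is deterministic, and has two strict inequalities per (Rec) constraint.
The role of $\gamma$ is to force $w>0$; that of $\alpha$ and $\beta$ is to force $1/w$ to be an integer.

Let us describe the orbits of $M$.
Call $y/x$ the \emph{ratio} of a point with $x>0$.
The map $M$ doubles the abscissa and adds $1$ to the ratio.
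For a point $\ve p$ of positive abscissa, let $\Gamma(\ve p)$ be the part with $y \geq 0$ of the polygonal line through the points $M^j\ve p$, $j \in \bbZ$.
The edge that starts at a vertex of abscissa $x_0$ and ratio $\rho$ has direction $(1,\rho+2)$, and for $0 \leq t \leq 1$
\begin{equation}\label{eq:edge}
  \text{its point of ratio $\rho+t$ has abscissa } \frac{2x_0}{2-t}.
\end{equation}
Only the edges with $\rho>-1$ are needed to cover $\Gamma(\ve p)$.
So $\Gamma(\ve p)$ is the graph $x=\varphi_{\ve p}(y)$, $y \geq 0$, of a positive, concave, piecewise affine function with slopes strictly between $0$ and $1$.
The ratio increases from $0$ to $\infty$ along it.
The convex set
\[
  K(\ve p)=\{(x,y) \mid y \geq 0,\ 0 \leq x \leq \varphi_{\ve p}(y)\}
\]
is the union of the vertical half-axis and of the segments joining the origin to the points of $\Gamma(\ve p)$.
Since $M$ is linear and shifts the polygonal line along itself,
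\begin{equation}\label{eq:K}
  \ve z \in K(\ve p) \iff M\ve z \in K(\ve p) \qquad\text{for all } \ve z \in \bbQ_{\geq 0}^2 .
\end{equation}

Now let $0<w<2$ and $\ve p=(w,1+w/2)$.
Write the ratio $1/w+1/2$ of $\ve p$ as $k+f$, with $k \geq 1$ an integer and $0 \leq f<1$.
The vertex $M^{-k}\ve p$ has ratio $f$.
By \eqref{eq:edge}, the point of ratio $1$ on the edge that starts there has abscissa $2^{1-k}w/(1+f)$.
Applying $M^{-1}$ gives $\varphi_{\ve p}(0)=2^{-k}w/(1+f)$.
Let $\ve p'=(\frac98 \varphi_{\ve p}(0),0)$.
The vertex $M^k\ve p'$ has ratio $k$ and abscissa $\frac98 w/(1+f)$, so by \eqref{eq:edge} again
\begin{equation}\label{eq:mu}
  \mu\,\ve p \in \Gamma(\ve p'), \qquad\text{where}\quad
  \mu=\frac{9}{4(1+f)(2-f)}=\frac{9}{9-(2f-1)^2}.
\end{equation}
Thus $\mu \geq 1$, with equality if and only if $f=1/2$, that is, $1/w$ is an integer.

Let $C=\{(x,y) \mid y \leq 0,\ x \leq 3y\}$ be the cone generated by $(-1,0)$ and $(-3,-1)$.

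\begin{lemma}\label{lem:capped_solution_implies_invariant}
  If a capped system has a solution, then its program has a suitable invariant $(J_q)$ such that $(0,0) \in J_q \subseteq B$ and $(J_q+C) \cap B=J_q$ for all $q \in Q$.
  This holds also if the strict inequalities in the guards are made nonstrict.
\end{lemma}

\begin{proof}
  For the locations of Section~\ref{sec:program}, keep the same polygons.
  They lie in $B$ because all registers are below $3$, and the proof of Lemma~\ref{lem:solution_implies_invariant} applies to their transitions.
  If $w<\kappa$, then $(\kappa,1) \notin J_{w_0}$, so the (Cap) transitions are disabled.

  Consider a (Rec) constraint, with $w=1/k$, and let
  \[
    J_\alpha=K(\ve p) \cap \{y \leq 3\}, \qquad J_\beta=K(\ve p') \cap \{y \leq 3\}.
  \]
  Here $\varphi_{\ve p}(0) \leq \varphi_{\ve p'}(0) \leq 3/8$, so both polygons satisfy $x \leq 3/8+y$ and lie in $B$.
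  Reading $w$ leads to the segment from $(0,1)$ to $\ve p$, which is in $J_\alpha$.
  The loop at $\alpha$ preserves $K(\ve p)$ by \eqref{eq:K} and does not increase $y$.
  The transition from $\alpha$ to $\beta$ leads to the segment from $(0,0)$ to $\ve p'$, which is in $J_\beta$.
  The loop at $\beta$ preserves $K(\ve p')$; it is applied only where $y \leq 1/2$ and $x \leq 7/8$, so the new ordinate is below $3$.
  By \eqref{eq:mu}, $\ve p \in \Gamma(\ve p')$, so the increasing function $x \mapsto x-\varphi_{\ve p'}(1+x/2)$ vanishes at $w$.
  The values written from $J_\beta$ are therefore at most $w$.

  Let $J_\gamma$ be the convex hull of $(0,0)$, $(0,1)$, $(w,1)$ and the points $(2^{-j},1-4^{-j})$, $j \in \bbN$.
  It is a polygon: the points with $2^{-j} \leq w$ lie in $[0,w] \times [0,1]$, hence in the hull of $(0,0)$, $(0,1)$, $(w,1)$ and $(1,0)$.
  The update of the loop maps each generator into $J_\gamma$, and the values written from $J_\gamma$ are at most $w$.

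  It remains to check that $(J_q+C) \cap B=J_q$.
  The polygons for (Sum), $\alpha$ and $\beta$ are cut out of $B$ by inequalities of the forms $y \leq c$ and $x \leq c+\sigma y$ with $\sigma \leq 3$.
  Adding a vector of $C$ preserves such inequalities.
  Each of the other polygons contains the origin and its own projections on both axes.
  It is therefore downward closed in $\bbQ_{\geq 0}^2$, and the vectors of $C$ have nonpositive coordinates.
\end{proof}

\begin{lemma}\label{lem:capped_invariant_implies_solution}
  If the program of a capped system has a suitable invariant, then the system has a solution.
\end{lemma}

\begin{proof}
  Let $(I_q)$ be a suitable invariant, and define the values of the registers as in Lemma~\ref{lem:invariant_implies_solution}.
  Then $J_{w_0} \subseteq I_{w_0}$, while $(\kappa,1) \notin I_{w_0}$, so the (Cap) constraints hold.
  In particular all registers are below $3$, and the rest of that proof uses only points of $B$.
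  The (Sum), (Div) and (Har) constraints thus hold too.
  Consider a (Rec) constraint on $w$.

  The polyhedron $I_\gamma$ contains the orbit $(2^{-j},1-4^{-j})$ of the seed $(1,0)$, and hence its limit $(0,1)$.
  Let $ax+by \leq c$ be one of its defining inequalities.
  If it is tight at $(0,1)$, then $a2^{-j} \leq b4^{-j}$ for all $j$, so $a \leq 0$.
  Tight or not, it therefore holds at $(\eta,1)$ for all small $\eta>0$.
  There are finitely many inequalities, so some $\eta>0$ is written to $w$, and $0<w<2$.

  Reading $w$ gives $\ve p \in I_\alpha$, and the loop gives $M^{-j}\ve p \in I_\alpha$ for $j=1,\dots,k$.
  The point of ratio $1$ between $M^{-k}\ve p$ and $M^{1-k}\ve p$ is in $I_\alpha$ by convexity, and the loop maps it to $(\varphi_{\ve p}(0),0)$.
  All these points lie in $[0,2]^2 \subseteq B$.
  It follows that $\ve p' \in I_\beta$.

  Along $\Gamma(\ve p')$, the quantity $y-x/2$ increases from a negative value to $\infty$.
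  Let $\Gamma'$ be the initial part on which it is at most $1$.
  On $\Gamma'$ we also have $x \leq 9/8+y$, hence $x \leq 17/4$, and $\Gamma' \subseteq B$.
  We show, edge after edge, that $\Gamma' \subseteq I_\beta$.
  Both ends $\ve p'$ and $M\ve p'$ of the first edge are in $I_\beta$.
  If $\ve z=(x,y) \in \Gamma'$ is on a later edge, then $M^{-1}\ve z \in \Gamma'$ is on the preceding one, so it is in $I_\beta$.
  Its ordinate is $(y-x)/2 \leq 1/2$, so the loop applies to it and $\ve z \in I_\beta$.

  The last point $(x^*,1+x^*/2)$ of $\Gamma'$ writes $x^*$ to $w$, so $x^* \leq w$.
  Suppose that $\mu>1$.
  At the point $\mu\,\ve p$ of $\Gamma(\ve p')$ we have $y-x/2=\mu>1$, so this point comes strictly after $\Gamma'$.
  Comparing ratios gives $1/x^*+1/2<1/w+1/2$, which contradicts $x^* \leq w$.
  Thus $\mu=1$, and $1/w$ is an integer.
\end{proof}

\begin{theorem}\label{thm:single}
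  For linear programs with a single control location besides the bad one, the existence of a suitable polyhedral invariant is undecidable in each of the following cases:
  \begin{enumerate}
  \item $3$ variables over $\bbZ$ or $\bbQ$, for deterministic programs with closed guards;
  \item $2$ variables over $\bbQ$, for deterministic programs;
  \item $2$ variables over $\bbQ$, for programs with closed guards.
  \end{enumerate}
  This remains true if the invariant is required to be bounded.
\end{theorem}

\begin{proof}
  In case 1, start from the program of Theorem~\ref{thm:plane} and let $X=\bbQ_{\geq 0}^2$.
  In case 2, start from the program of the capped system of Lemma~\ref{lem:capped} and let $X=B$.
  In case 3, do as in case 2 but make all inequalities nonstrict; this only enlarges guards, so Lemma~\ref{lem:capped_invariant_implies_solution} still applies.
  In all cases the guards lie in $X$.
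  If $F$ has a zero in $\bbN^m$, there is a bounded suitable invariant $(J_q)$ with $J_q \subseteq X$, given by Lemma~\ref{lem:solution_implies_invariant} or~\ref{lem:capped_solution_implies_invariant}.
  Otherwise there is no suitable invariant.

  Identify the locations with positive integers, and let $d$ be $3$ in case 1 and $2$ otherwise.
  We will compute injective affine maps $e_q:\bbQ^2 \to \bbQ^d$, with affine left inverses $\pi_q$, all with coefficients in $\bbS$, such that the sets $e_q(X)$ are pairwise disjoint.
  The new program starts at $e_{\qstart}(0,0)$.
  A transition from $q$ to $q'$ with guard $G$ and update $U$ becomes a loop with guard $e_q(G)$ and update $e_{q'} \circ U \circ \pi_q$.
  A transition from $q$ to $\qbad$ with guard $G$ becomes a transition to $\qbad$ with guard $e_q(G)$.
  This preserves determinism and closedness of guards.

  If $I$ is a suitable invariant of the new program, then the polyhedra $e_q^{-1}(I)$ form one for the old program, and $F$ has a zero.
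  Conversely, if $F$ has a zero, then the bounded polyhedron $J=\conv \bigcup_q e_q(J_q)$ is a suitable invariant of the new program, provided that
  \begin{equation}\label{eq:fold}
    J \cap e_q(X)=e_q(J_q) \qquad\text{for all } q.
  \end{equation}
  It remains to choose the $e_q$ and to prove \eqref{eq:fold}.

  In case 1, let $\ve v_j=(1,j,j^2)$ and
  \begin{align*}
    e_q(x,y) &= (x+1)\,\ve v_{2q}+(y+1)\,\ve v_{2q+1},\\
    \pi_q(z_1,z_2,z_3) &= \bigl((2q+1)z_1-z_2-1,\ z_2-2qz_1-1\bigr).
  \end{align*}
  The linear form $\lambda_q(\ve z)=z_3-(4q+1)z_2+2q(2q+1)z_1$ takes the value $(j-2q)(j-2q-1)$ at $\ve v_j$.
  It thus vanishes on $e_q(X)$ and is positive on $e_{q'}(X)$ for $q' \neq q$.
  So these sets are disjoint, and the face of $J$ on which $\lambda_q$ vanishes is $e_q(J_q)$, which proves \eqref{eq:fold}.

  In cases 2 and 3, let $\ve v_j=(j,j^2)$.
  Let $\Lambda_q$ be the linear bijection that maps the generators $(-1,0)$ and $(-3,-1)$ of $C$ to $\ve v_{2q-1}-\ve v_{2q}$ and $\ve v_{2q+1}-\ve v_{2q}$, and let
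  \[
    e_q(\ve z)=\ve v_{2q}+\varepsilon \Lambda_q \ve z, \qquad \pi_q=e_q^{-1}.
  \]
  The set $e_q(C)$ does not depend on $\varepsilon>0$: it consists of the points on or above both lines joining $\ve v_{2q}$ to $\ve v_{2q \pm 1}$.
  It contains every $\ve v_{2q'}$, $q' \neq q$, in its interior.
  We can therefore compute a rational $\varepsilon>0$ such that $e_{q'}(B)$ lies in the interior of $e_q(C)$ whenever $q' \neq q$.
  As $B$ does not meet the interior of $C$, the sets $e_q(B)$ are then pairwise disjoint.
  The convex set $e_q(J_q+C)$ contains $e_q(J_q)$.
  Since $(0,0) \in J_q$, it also contains $e_q(C)$, hence all the other $e_{q'}(J_{q'})$, and so it contains $J$.
  By Lemma~\ref{lem:capped_solution_implies_invariant},
  \[
    e_q(J_q) \subseteq J \cap e_q(B) \subseteq e_q\bigl((J_q+C) \cap B\bigr)=e_q(J_q),
  \]
  which proves \eqref{eq:fold}.
\end{proof}

\begin{remark}
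  The problems of Theorems \ref{thm:plane} and \ref{thm:single} are many-one complete for recursively enumerable sets.
\end{remark}

\begin{proof}
  They are recursively enumerable because a candidate invariant can be checked in linear arithmetic, as noted by \citet{Mon26}.
  Our reductions from Hilbert's tenth problem are many-one.
\end{proof}

\section{Conclusion}
For linear programs over $\bbZ$ or $\bbQ$, the existence of suitable polyhedral invariants is decidable with one variable and undecidable with two or more.
This lowers the bound of six variables of \citet{Mon26} to its optimal value, for the same class of programs.
Over $\bbQ$, control locations can be dispensed with as well: no algorithm decides, given a piecewise affine partial map of the plane, whether some invariant convex polygon contains a given point and avoids a given finite set.

With two variables and a single location, our proof needs rational values, and either strict guards or nondeterminism.
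We leave that case open over $\bbZ$, and over $\bbQ$ for programs that are deterministic and have closed guards at the same time.

\end{document}
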